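\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RCD}{RCD}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Open manifolds of nonnegative Ricci curvature with nilpotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

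\begin{document}
\maketitle

\begin{abstract}
We bound the dimension of an open manifold $M$ of nonnegative Ricci curvature from below in terms of the nilpotent subgroups of its fundamental group. If the escape rate of $M$ is not maximal and such a subgroup has lower central ranks $k_1,\dots,k_s$, then $\dim M\ge d+\sum(2j-1)^2k_j$, where $d\ge1$ is the least essential dimension of an asymptotic cone of $M$. For every non-abelian group and every $d$ the bound is optimal up to one. In particular, the fundamental group is virtually abelian in dimensions below $12$. This answers a question of Navarro, Pan and Zhu for all manifolds of non-maximal escape rate.
\end{abstract}

\tableofcontents

\section{Introduction}
Navarro, Pan and Zhu \cite{NPZ} recently proved that an open $n$-manifold $M$ with $\Ric\ge0$ and sublinear diameter growth satisfies $n\ge 4s(s-1)+k+1$ whenever $\pi_1(M)$ contains a torsion-free nilpotent group of rank $k$ and step $s\ge2$. Thus $\pi_1(M)$ is virtually abelian for $n<12$, whereas Wei's construction \cite{W} realizes the Heisenberg group in dimension $13$. They ask whether the assumption on the diameter can be dropped. (Without it, the known bound is $n\ge\frac12s(s+1)+3$, see \cite[Section 1]{NPZ}.) The assumption is essential to their proof: it makes the asymptotic cones of the universal cover spaces of cohomogeneity one, on which the curvature bound becomes an ordinary differential inequality.

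In this paper we allow arbitrary diameter growth and arbitrary cohomogeneity. We only require that the escape rate of $M$, an invariant with values in $[0,\frac12]$ introduced by Pan \cite{P1}, is different from $\frac12$. This holds, for instance, if the asymptotic cones of $M$ are metric cones (Proposition \ref{pole:prop}). The inequality which we obtain is
\[ n\ \ge\ d_\infty(M)+\sum_{j=1}^s(2j-1)^2k_j ,\]
where the $k_j$ are the ranks of the lower central quotients of the group and $d_\infty(M)\ge1$ is the least essential dimension of an asymptotic cone of $M$. It implies the inequality of \cite{NPZ}, and it grows cubically rather than quadratically with the step.

Starting from Pan's structure theorem \cite{P2}, we associate with each asymptotic cone a tower of quotients of known dimensions (Propositions \ref{groups:prop} and \ref{dim:prop}). The differential inequality is replaced by a form of Ni's entropy formula \cite{N}, which bounds the Hessian of the logarithm of the heat kernel (Proposition \ref{entropy:prop}).

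The trace of this Hessian on each quotient is recovered from the heat kernel on the diagonal (Proposition \ref{trace:prop}). After averaging over all scales, these traces are determined by the growth of the orbits of the fundamental group (Proposition \ref{mean:prop}).

Examples of cohomogeneity one show that the inequality cannot be improved by more than one (Proposition \ref{ex:prop}). We do not decide whether equality occurs for a non-abelian group, and the question of \cite{NPZ} is left open for escape rate $\frac12$.

Our main result is the above inequality, together with its consequence that $\pi_1(M)$ is virtually abelian if $n<12$ and the escape rate is not $\frac12$ (Theorem \ref{main:thm}).

\section{Manifolds of non-maximal escape rate}
This section introduces the groups and manifolds under consideration and describes their asymptotic cones. Manifolds are connected and complete, and open means non-compact.

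\subsection{Nilpotent groups}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of step $s$. Denote by $\Gamma_j$ the subgroup of elements which have a positive power in the $j$-th term of the lower central series. Then $\Gamma=\Gamma_1\supset\dots\supset\Gamma_{s+1}=1$ is a central series with $\Gamma_j/\Gamma_{j+1}\cong\Z^{k_j}$ and $k_j\ge1$. The rank of $\Gamma$ is $k=\sum k_j$. The numbers $k_j$ do not change on passing to a subgroup of finite index. By \cite{B}, there is $c>0$ such that for a fixed word length on $\Gamma$ and $r\ge1$,
\begin{equation}\label{bass:eq}
\#\{g\in\Gamma_j\mid g\text{ has word length}\le r\}\ \ge\ c\,r^{\sum_{i\ge j}ik_i}.
\end{equation}

\begin{mydef} The \emph{weight} of $\Gamma$ is $w(\Gamma)=\sum_{j=1}^s(2j-1)^2k_j$. \end{mydef}

\begin{prop}\label{weight:prop}
We have $w(\Gamma)\ge k+\frac43(s^3-s)\ge k+4s(s-1)$, and $w(\Gamma)\ge11$ if $\Gamma$ is not abelian. Moreover, $w(\Lambda)\le w(\Gamma)$ for every subgroup $\Lambda\subset\Gamma$.
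\end{prop}
\begin{proof}
The first claims follow from $(2j-1)^2=1+4j(j-1)$, $k_j\ge 1$, and the fact that $k\ge3$ if $s\ge2$. For the last one, note that $w(\Gamma)=\operatorname{rank}\Gamma+\sum_{j\ge2}8(j-1)\operatorname{rank}\Gamma_j$ and $\Lambda_j\subset\Gamma_j$.
\end{proof}

\subsection{The escape rate}
Let $M$ be an open $n$-manifold with $\Ric\ge0$ and let $o$ be a point of its universal cover $\widetilde M$, with image $\bar o\in M$. For $g\in\pi_1(M)$ put $|g|=\dist(o,go)$, and let $c_g$ be a shortest loop at $\bar o$ representing $g$. The \emph{escape rate} is
\[ E(M)=\limsup_{|g|\to\infty}\frac{\max_t\dist(\bar o,c_g(t))}{|g|}\in[0,\tfrac12],\]
with $E(M)=0$ if $\pi_1(M)$ is finite. We suppress the base point from the notation. The escape rate does not increase under passage to a finite cover. If $E(M)\neq\frac12$, then $\pi_1(M)$ is finitely generated by \cite{S}, and so it has a torsion-free nilpotent subgroup of finite index by \cite{M,Gr}. See \cite[Section 2.3]{P2} for these facts.

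Asymptotic cones are always equipped with a renormalized limit measure. They are $\RCD(0,n)$ spaces. On such a space there is an integer, the \emph{essential dimension} $\ell$, such that almost every point is \emph{regular}, that is, has $\R^\ell$ with a multiple of Lebesgue measure as its only tangent cone \cite{MN,BS}. Let $d_\infty(M)$ be the least essential dimension of an asymptotic cone of $M$. Since $M$ is open, $d_\infty(M)\ge1$.

The next criterion is proved by the argument of Sormani's pole group theorem \cite{S}. It covers sublinear diameter growth, for which see also \cite[Section 2.2]{NPZ}.

\begin{prop}\label{pole:prop}
Suppose that in every asymptotic cone of $M$ each point lies on a ray issuing from the base point. Then $E(M)\ne\frac12$.
\end{prop}
\begin{proof}
Otherwise, rescaling by the lengths of a suitable sequence of loops, we obtain an equivariant asymptotic cone $(Y,y,G)$ of $(\widetilde M,\pi_1(M))$ and a segment of length $1$ from $y$ to a point $gy$, whose midpoint $x$ satisfies $\dist(x,Gy)=\frac12$. The quotient $Y/G$ is an asymptotic cone of $M$. Lifting a ray through the image of $x$, we find $z\neq x$ with $\dist(z,Gy)=\dist(z,x)+\frac12$. A segment from $z$ to $x$ then extends both to a segment ending at $y$ and to one ending at $gy$. This is impossible, since geodesics in $Y$ do not branch \cite{De}.
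\end{proof}

We shall solve the following problem up to an error of one.
\begin{prob}
Given $\Gamma$, find the least dimension of an open manifold with $\Ric\ge0$ and escape rate different from $\frac12$ whose fundamental group contains $\Gamma$.
\end{prob}

\subsection{Asymptotic cones}\label{cones:sec}
Until Theorem \ref{main:thm} we assume that $E(M)\ne\frac12$ and that $\Gamma=\pi_1(M)$ is non-trivial, torsion-free and nilpotent. For $r\ge1$ let
\[\omega_r=(\widetilde M,\ \dist/r,\ o,\ c_r\mathrm{vol},\ \Gamma_1,\dots,\Gamma_s),\]
where $c_r$ is chosen such that $\e^{-\dist(o,\cdot)/r}$ has integral $1$. The closure $\mathcal K$ of this family in the pointed equivariant measured Gromov--Hausdorff topology is compact and metrizable, compare \cite{FY,CC}. Let $\Omega\subset\mathcal K$ be the closed set of limits along sequences $r_i\to\infty$.

We write the elements of $\mathcal K$ as $\omega=(Y,\dist,y,\m,L_1,\dots,L_s)$ and put $G=L_1$, $L_{s+1}=1$ and $|g|=\dist(y,gy)$. Then $G$ is a closed nilpotent group of measure-preserving isometries, hence a Lie group \cite{CN}, and the $L_j$ are closed normal subgroups. Let $\nu_j$ be the Haar measure of $L_j$ with $\int\e^{-|g|}d\nu_j=1$. Since a ball of radius $2R$ in $Y$ is covered by $C(n)$ balls of radius $R/2$, we have
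\begin{equation}\label{doubling:eq}
\nu_j\{|g|\le2R\}\le C(n)\,\nu_j\{|g|\le R\}\qquad(R>0).
\end{equation}
It follows that $\nu_j$ depends continuously on $\omega\in\mathcal K$. Indeed, along a convergent sequence every weak limit is a Haar measure of the limit group, and (\ref{doubling:eq}) preserves the normalization.

The assumption on the escape rate enters only through the following result of Pan \cite[Theorem A(1) and Proposition 5.1]{P2}, see also \cite[Section 2.2]{NPZ}:
\begin{quote}\itshape For every $\omega\in\Omega$ the orbit $Gy$ is connected, and every compact subgroup of $G$ fixes $y$.\end{quote}
Let $K$ be the stabilizer of $y$. Then $G=G_0K$, where $G_0$ is the identity component. Since $\mathrm{Ad}(K)$ is compact and unipotent, $K$ commutes with $G_0$ and is therefore normal. The group $N=G/K$ is connected and nilpotent and has no non-trivial compact subgroup. Hence it is simply connected, and it acts freely and properly on $Z=Y/K$. Let $N_j$ be the image of $L_j$ in $N$.

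The following extends \cite[Proposition C(1)]{P2}, which concerns one central element.

\begin{prop}\label{groups:prop}
For every $\omega\in\Omega$ the groups $N_j$ are connected and $\dim N_j/N_{j+1}=k_j$.
\end{prop}
\begin{proof}
Refine $(\Gamma_j)$ to a central series with infinite cyclic factors. For a term $A$ of it, let $N(A)$ be the image in $N$ of the limit of $A$; here and below we pass to subsequences freely. We prove by induction, for all sequences $r_i\to\infty$ at once, that $N(A)$ is connected of dimension $\operatorname{rank}A$.

Assume this for $A$ and let $\la A,\gamma\ra$ be the next term. The group $N'=N/N(A)$ is simply connected and nilpotent. Put $|g|_A=\min_{a\in A}|ga|$ for $g\in\Gamma$, and for $h\in N'$ let $\|h\|$ be the minimum of $|g|$ over the representatives $g\in G$ of $h$. The function $\|\cdot\|$ is continuous and proper and vanishes only at the identity. A sequence $g_i\in\Gamma$ with $|g_i|_A=O(r_i)$ subconverges to some $h\in N'$, and then $|g_i|_A/r_i\to\|h\|$. These limits are compatible with products.

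We claim that there is a constant $C$ with
\begin{equation}\label{noreturn:eq}
|\gamma^a|_A\le C(|\gamma^b|_A+1)\qquad\text{whenever }|a|\le|b|.
\end{equation}
If not, there are $0\le a_i\le b_i$ such that $r_i:=|\gamma^{a_i}|_A=\max_{0\le a\le b_i}|\gamma^a|_A\ge i(|\gamma^{b_i}|_A+1)$. At the scales $r_i$, the elements $\gamma^{a_i}$ converge to some $h$ with $\|h\|=1$. For $q\in\mathbb N$, division of $qa_i$ by $b_i$ with remainder gives $|\gamma^{qa_i}|_A\le r_i+q|\gamma^{b_i}|_A$, so $\|h^q\|\le1$. But $N'$ has no non-trivial bounded subgroup. This proves (\ref{noreturn:eq}).

Now let $r_i\to\infty$ be arbitrary, and let $T_i$ be the least positive integer with $|\gamma^{T_i}|_A\ge r_i$. The limits $\varphi(q)=\lim\gamma^{\lfloor qT_i\rfloor}$ define a homomorphism $\mathbb Q\to N'$ with $\|\varphi(1)\|=1$. Since roots in $N'$ are unique, $\varphi(q)=\exp(q\xi)$ for some $\xi\ne0$.

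Suppose that $\gamma^{a_i}$ converges to $h\in N'$. Then $a_i/T_i$ is bounded, for otherwise (\ref{noreturn:eq}) would make $\varphi$ bounded. We may assume $a_i/T_i\to\tau$. For rational $q$ and $\varepsilon>|q-\tau|$, (\ref{noreturn:eq}) yields $\|h\exp(-q\xi)\|\le C\|\exp(\varepsilon\xi)\|$. Hence $h=\exp(\tau\xi)$. Thus $N(\la A,\gamma\ra)/N(A)=\exp(\R\xi)$, which completes the induction.
\end{proof}

For $\omega\in\Omega$ consider the tower
\[ Z=X_{s+1}\longrightarrow X_s\longrightarrow\dots\longrightarrow X_1=Y/G,\qquad X_j=Y/L_jK=Z/N_j.\]
Let $y_j\in X_j$ be the image of $y$. With $dk$ the Haar probability measure of $K$, define $\m_j$ on $X_j$ by
\begin{equation}\label{weil:eq}
\int_Y\varphi\,d\m=\int_{X_j}\int_{L_j}\int_K\varphi(klx)\,dk\,d\nu_j(l)\,d\m_j(x).
\end{equation}
The space $Y/L_j$ with its quotient measure is a measured limit of the manifolds $\widetilde M/\Gamma_j$, as one sees by passing to the limit in the formula for integration over a covering. It is therefore $\RCD(0,n)$. So is its quotient $(X_j,\m_j)$ by the compact group $K$ \cite{GKMS}. The bottom space $X_1$ is an asymptotic cone of $M$. The group $N$ acts on $X_j$ by isometries, and it preserves $\m_j$ because its adjoint action is unipotent. Applying (\ref{weil:eq}) to indicator functions of balls and using (\ref{doubling:eq}), we get
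\begin{equation}\label{unit:eq}
C(n)^{-1}\le\m_j(B_1(y_j))\le C(n).
\end{equation}

\section{Heat kernel on the tower of quotients}
In this section we derive two formulas for the Hessian of the logarithm of the heat kernel of $X_1$: one for its traces on the spaces $X_j$, and one for its norm on $Z$.

\subsection{Calculus on the quotients}
We recall what we need about an $\RCD(0,n)$ space $X$ of essential dimension $\ell$. Its tangent module has rank $\ell$ \cite{GP,BS}. A \emph{local test function} is a locally Lipschitz function $f$ with $\Delta f\in L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$. By \cite{G}, it has a Hessian, characterized by
\begin{equation}\label{hess:eq}
2\Hess f(\nabla u,\nabla v)=\la\nabla u,\nabla\la\nabla f,\nabla v\ra\ra+\la\nabla v,\nabla\la\nabla f,\nabla u\ra\ra-\la\nabla f,\nabla\la\nabla u,\nabla v\ra\ra
\end{equation}
for local test functions $u,v$, and
\begin{equation}\label{local:eq}
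\int_{B_1(x)}|\Hess f|^2\le C(n)\int_{B_2(x)}\big(|\nabla f|^2+(\Delta f)^2\big).
\end{equation}
By \cite{H}, we have in the weak sense
\begin{equation}\label{han:eq}
\tfrac12\Delta|\nabla f|^2-\la\nabla f,\nabla\Delta f\ra\ \ge\ |\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{n-\ell}.
\end{equation}
If $\ell=n$, then $\Delta f=\tr\Hess f$ and the last term is omitted.

Let $p_t$ be the heat kernel and $P_t$ the heat semigroup. For $0<\varepsilon\le1$ there is $C=C(n,\varepsilon)$ such that
\begin{gather}
C^{-1}\e^{-\frac{\dist(x,z)^2}{(4-\varepsilon)t}}\le\m(B_{\sqrt t}(x))\,p_t(x,z)\le C\e^{-\frac{\dist(x,z)^2}{(4+\varepsilon)t}},\label{gauss:eq}\\
t^{1/2}|\nabla p_t|+t|\Delta p_t|+t^{3/2}|\nabla\Delta p_t|\le Cp_{(1+\varepsilon)t}.\label{grad:eq}
\end{gather}
See \cite{JLZ} for (\ref{gauss:eq}) and the gradient bound, and \cite{Da} for the bound on $\Delta p_t=\partial_tp_t$. The third bound follows from these by the semigroup property. Together with the cut-off functions of \cite{MN}, these estimates justify the integrations by parts below.

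Finally, we use the following stability properties under measured convergence of spaces \cite{AH,AHPT}. Heat kernels converge locally uniformly, and strongly in $W^{1,2}$. Locally uniformly convergent functions with uniformly bounded gradients and Laplacians converge strongly in $W^{1,2}_{\rm loc}$, and their Laplacians converge weakly. Inner products of strongly convergent gradients converge strongly in $L^1_{\rm loc}$.

\begin{prop}\label{lift:prop}
Let $\pi:X\to X'=X/A$ be one of the projections $Y\to X_j$ or $X_j\to X_i$, $i<j$. Let $da$ be the Haar measure of $A$ which relates the measures $\m$ and $\m'$ of the two spaces as in (\ref{weil:eq}).
\begin{enumerate}[(i)]
\item Lifting functions by $\pi$ preserves inner products of gradients and commutes with $\Delta$.
\item The heat kernel of $X'$ is $p'_t(\pi x,\pi z)=\int_Ap_t(x,az)\,da$. In particular, $\pi$ maps $p_t(x,\cdot)\m$ to $p_t'(\pi x,\cdot)\m'$.
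\end{enumerate}
\end{prop}
\begin{proof}
Since $\pi$ is a submetry, a Lipschitz function and its lift have the same pointwise Lipschitz constants. By \cite{C} these are almost everywhere the norms of the gradients. Preimages of null sets are null, so polarization and density give the first half of (i) for all functions in $W^{1,2}_{\rm loc}$.

For $\psi\in\mathrm{Lip}_c(X)$ let $\bar\psi(\pi x)=\int_A\psi(ax)\,da$. Differentiating under the integral gives
\[\la\nabla\bar\psi,\nabla\varphi\ra(\pi x)=\int_A\la\nabla\psi,\nabla(\varphi\circ\pi)\ra(ax)\,da.\]
Integration over $X'$ proves the second half of (i). Thus the lift of $P_t'\varphi$, for $\varphi\in\mathrm{Lip}_c(X')$, is a bounded solution of the heat equation. By uniqueness it equals $P_t(\varphi\circ\pi)$, which is (ii).
\end{proof}

From now on a function and its lifts are denoted by the same letter. Let $d_j$ be the essential dimension of $X_j$.

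\begin{prop}\label{dim:prop}
We have $d_{j+1}=d_j+k_j$.
\end{prop}
\begin{proof}
The group $A=N_j/N_{j+1}$ acts freely and properly on $X_{j+1}$ with quotient $X_j$. Choose a regular point $x\in X_{j+1}$ with regular image. Any equivariant blow-up at $x$ yields a submetry $\R^{d_{j+1}}\to\R^{d_j}$ whose fibre through the origin is the blow-up of the orbit $Ax$.

Each coordinate of this submetry is a $1$-Lipschitz function which agrees with arc length along a lifted line. It lies between the two Busemann functions of the line, so it is affine. The fibre is therefore a linear subspace of dimension $q=d_{j+1}-d_j$.

Consequently every blow-up of the complete metric space $Ax$ at $x$ is $\R^q$, and by homogeneity this holds uniformly at all of its points. We have $q>0$, since $Ax$ is connected and not a point. By the metric Reifenberg theorem \cite[Theorem A.1.1]{CC}, $Ax$ is a topological $q$-manifold. It is homeomorphic to $A$, so $q=k_j$ by Proposition \ref{groups:prop}.
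\end{proof}

Let $\Pi_j$ be the orthogonal projection of the tangent module of $Z$ onto the submodule generated by the gradients of functions lifted from $X_j$. We regard it as a symmetric tensor, so that $\Pi_{s+1}$ is the metric. Proposition \ref{lift:prop}(i) and (\ref{hess:eq}) give the following.

\begin{cor}\label{proj:cor}
The projections $\Pi_1\le\dots\le\Pi_{s+1}$ have ranks $d_1,\dots,d_{s+1}$. If $f$ is a local test function on $X_1$, then $\la\Hess_Zf,\Pi_j\ra=\tr\Hess_{X_j}f$.
\end{cor}

\subsection{The trace of the Hessian}
On a weighted Riemannian manifold, $\Delta f-\tr\Hess f$ is the derivative along $\nabla f$ of the logarithm of the density. We need a version of this which requires no regularity of the density. Related formulas, under additional assumptions on the measure, are due to Honda \cite{Ho} and to Brena, Gigli, Honda and Zhu \cite{BGHZ}. Our proof combines the commutator technique of Ambrosio and Trevisan \cite{AT} with a blow-up as in \cite{AHPT}.

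\begin{prop}\label{trace:prop}
Let $X$ be an $\RCD(0,n)$ space, $x_0\in X$, $\mu_t=p_t(x_0,\cdot)\m$ and $\kappa_\delta(x)=p_{2\delta}(x,x)$. Let $f$ be a local test function such that $|\nabla f|+|\Delta f|\le C_\varepsilon\e^{\varepsilon\dist(x_0,\cdot)^2}$ for every $\varepsilon>0$. Then, for $1\le t\le\e^2$,
\[\lim_{\delta\to0}\int\la\nabla\log\kappa_\delta,\nabla f\ra\,d\mu_t=\int(\tr\Hess f-\Delta f)\,d\mu_t.\]
For $\delta\le1$ the integrals on the left are bounded in terms of $n$ and the constants $C_\varepsilon$.
\end{prop}
\begin{proof}
Fix $x$ and $\delta\le 1$. For $0<\tau\le\delta$ put $u=p_\tau(x,\cdot)$, $v=p_{2\delta-\tau}(x,\cdot)$ and $J(\tau)=\int u\la\nabla f,\nabla v\ra\,d\m$. Integrating by parts and using (\ref{hess:eq}), we find
\begin{align*}
J'&=\int\big(\Delta u\,\la\nabla f,\nabla v\ra+\Delta v\,\la\nabla f,\nabla u\ra+u\,\Delta v\,\Delta f\big)\,d\m\\
&=\int\big(-2\Hess f(\nabla u,\nabla v)+\dv(u\nabla v)\,\Delta f\big)\,d\m.
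\end{align*}
At $\tau=\delta$ we have $u=v$, so $J(\delta)=-\frac12\int p_\delta(x,\cdot)^2\Delta f\,d\m$. By the semigroup property,
\[J(\tau)=\int p_{\delta-\tau}(x,z)\,P_\tau\big(\la\nabla f,\nabla p_\delta(z,\cdot)\ra\big)(x)\,d\m(z).\]
Since $\kappa_\delta(x)=\int p_\delta(x,z)^2d\m(z)$, this converges to $\frac12\la\nabla f,\nabla\kappa_\delta\ra$ as $\tau\to0$, in $L^1_{\rm loc}$ with respect to $x$. Hence $\la\nabla\log\kappa_\delta,\nabla f\ra=T_\delta(\Hess f,\Delta f)$ almost everywhere, where for a symmetric tensor $S$ and a function $h$ we define
\[T_\delta(S,h)(x)=\frac1{\kappa_\delta(x)}\Big(-\int p_\delta(x,\cdot)^2h\,d\m+\int_0^\delta\!\!\int\big(4S(\nabla u,\nabla v)-2\dv(u\nabla v)\,h\big)\,d\m\,d\tau\Big).\]

By (\ref{gauss:eq}) and (\ref{grad:eq}), we have $u+\tau^{1/2}|\nabla u|\le Cp_{2\tau}(x,\cdot)$ and $v+\delta^{1/2}|\nabla v|+\delta|\Delta v|\le C\kappa_\delta(x)$. Therefore
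\begin{equation}\label{T:eq}
|T_\delta(S,h)|\le CP_\delta|h|+C\int_0^\delta P_{2\tau}(|S|+|h|)\,\frac{d\tau}{\sqrt{\tau\delta}}.
\end{equation}
We have $\int P_\tau F\,d\mu_t=\int F\,d\mu_{t+\tau}$, and $\mu_{t'}\le C\mu_{20}$ for $1\le t'\le10$. So the operators $T_\delta$ are bounded from $L^1(\mu_{20})$ to $L^1(\mu_t)$ by a constant depending only on $n$. By (\ref{local:eq}), the pair $(\Hess f,\Delta f)$ lies in $L^1(\mu_{20})$, with norm bounded in terms of $n$ and the $C_\varepsilon$. This proves the last assertion.

It remains to show that $T_\delta(S,h)\to\tr S-h$ in $L^1(\mu_t)$. By density we may assume that $h$ is Lipschitz with compact support and that $S=\chi\,\nabla\varphi\odot\nabla\psi$, where $\chi,\varphi,\psi$ are compactly supported test functions. Then $T_\delta(S,h)$ is uniformly bounded by (\ref{T:eq}), and it suffices to prove convergence almost everywhere.

In $T_\delta(0,h)$, the first term tends to $-h(x)$. The second is $O(\delta^{1/2})$, because $\int\dv(u\nabla v)h=-\int u\la\nabla v,\nabla h\ra=O(\delta^{-1/2}\kappa_\delta(x))$.

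For $T_\delta(S,0)$, let $x$ be a regular point and a Lebesgue point of $\la\nabla\varphi,\nabla\psi\ra$, and divide distances by $\sqrt\delta$. The functions $(\varphi-\varphi(x))/\sqrt\delta$ and $(\psi-\psi(x))/\sqrt\delta$ are uniformly Lipschitz and their Laplacians tend to zero. They subconverge strongly to Lipschitz harmonic, hence linear, functions on $\R^\ell$, whose gradients have inner product $\la\nabla\varphi,\nabla\psi\ra(x)$. The heat kernels converge strongly too. The Gaussian bounds control the contribution of distant points, and the factor $(\tau\delta)^{-1/2}$ controls that of small $\tau$. So $T_\delta(S,0)(x)$ converges to the corresponding Euclidean expression for a constant tensor of trace $\tr S(x)$. In $\R^\ell$ we have
\[\int\partial_au\,\partial_bv=-\partial_a\partial_bp_{2\delta}(0)=\frac{\kappa_\delta}{4\delta}\,\delta_{ab},\]
and so this expression equals $\tr S(x)$.
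\end{proof}

\subsection{The entropy inequality}
Let $H_t$ be the heat kernel of $X_1$ with pole $y_1$ and put $f_t=-\log H_t$. Let $\mu_t$ denote the heat kernel measure with pole $y_j$ on any of the spaces $X_j$. By Proposition \ref{lift:prop}(ii), the integral of a lifted function against $\mu_t$ does not depend on the space on which it is computed. For $1\le t\le\e^2$, the lift of $f_t$ to $X_j$ satisfies the assumptions of Proposition \ref{trace:prop} with constants $C(n,\varepsilon)$, by (\ref{gauss:eq}) and (\ref{grad:eq}).

Integration by parts on $X_1$ gives
\begin{equation}\label{fisher:eq}
I(t):=\int|\nabla f_t|^2d\mu_t=\int\Delta f_t\,d\mu_t=\frac d{dt}\int f_t\,d\mu_t,
\end{equation}
and, for $F\in W^{1,2}_{\rm loc}(X_1)$ growing no faster than the functions above,
\begin{equation}\label{transport:eq}
\frac d{dt}\int F\,d\mu_t=\int F\Delta H_t\,d\m_1=\int\la\nabla F,\nabla f_t\ra\,d\mu_t.
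\end{equation}
The following is a variant of Ni's formula \cite{N}. The point is that the entropy is that of $X_1$, while the Hessian is taken on $Z$.

\begin{prop}\label{entropy:prop}
The tensors $Q_t=4t\Hess_Zf_t-\Pi_{s+1}$ satisfy
\[\int_1^{\e^2}\!\!\int|Q_t|^2d\mu_t\,\frac{dt}{2t}\ \le\ n-4\big(\e^2I(\e^2)-I(1)\big).\]
\end{prop}
\begin{proof}
Write $\mu_t=\psi\,\m_{s+1}$ on $Z$ and $f=f_t$. Then $\partial_tf=\Delta f-|\nabla f|^2$. Applying (\ref{transport:eq}) to $F=|\nabla f|^2$, with the time in $F$ frozen, gives $\int\la\nabla f,\nabla|\nabla f|^2\ra\,d\mu_t=\int|\nabla f|^2\Delta\psi\,d\m_{s+1}$. Hence
\[I'(t)=-2\int_Z\big(\tfrac12|\nabla f|^2\Delta\psi-\la\nabla f,\nabla\Delta f\ra\psi\big)\,d\m_{s+1}.\]
Let $R$ be the right-hand side of (\ref{han:eq}) on $Z$, where $\ell=d_{s+1}$. Then $\int R\,d\mu_t\le-\frac12I'(t)$. Moreover,
\[16t^2R-8t\Delta f+n=|Q_t|^2+\frac{\big(4t(\Delta f-\tr\Hess_Z f)-(n-\ell)\big)^2}{n-\ell}\ \ge\ |Q_t|^2,\]
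the fraction being omitted if $\ell=n$. By (\ref{fisher:eq}), it follows that $\int|Q_t|^2d\mu_t\le n-8t\,(tI)'$. Integration against $dt/2t$ proves the claim.
\end{proof}

\section{Dimension bounds}
\subsection{Examples of cohomogeneity one}
We begin with the upper bound. The ansatz is Wei's \cite{W}, and the exponents extend the choice made in \cite{NPZ} for the Heisenberg group.

\begin{prop}\label{ex:prop}
For every non-abelian finitely generated torsion-free nilpotent group $\Gamma$ and every $d\ge1$, there is an open manifold $M$ of dimension $d+w(\Gamma)+1$ with $\Ric\ge0$, $\pi_1(M)=\Gamma$, $E(M)\ne\frac12$ and $d_\infty(M)=d$.
\end{prop}
\begin{proof}
Realize $\Gamma$ as a lattice in a simply connected nilpotent Lie group $U$. Choose an inner product on its Lie algebra, and let $\bigoplus V_j$ be the orthogonal decomposition adapted to the lower central series, so that $\dim V_j=k_j$. For small $\eta,\varepsilon>0$ put
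\[\beta_j=j(1+\eta)-1,\qquad h_j=\varepsilon^{2j-1}(1+r^2)^{-\beta_j/2},\qquad\rho=r(1+r^2)^{-1/4},\]
and let $g_r$ be the left-invariant metric obtained by multiplying lengths in $V_j$ by $h_j(r)$. With $m=w(\Gamma)-k+2$, consider the complete metric
\[dr^2+\rho(r)^2g_{S^{m-1}}+g_r\quad\text{on}\quad\R^m\times(\Gamma\backslash U).\]

For $l\ge i+j$ we have $h_l/(h_ih_j)\le\varepsilon(1+r^2)^{-1/2}$, so $|\Ric(g_r)|\le C\varepsilon^2/(1+r^2)$. The mixed Ricci curvature between $\partial_r$ and $\xi\in V_j$ vanishes, because the shape operator is diagonal and $\mathrm{ad}_\xi$ is strictly triangular. The Ricci curvature of the spherical directions is positive, since $\rho''<0$, $0<\rho'\le1$ and $h_j'\le0$. In the radial direction,
\[(1+r^2)^2\Ric(\partial_r,\partial_r)=\tfrac14(m-1)(r^2+6)-\sum k_j\beta_j\big((\beta_j+1)r^2-1\big).\]
On $\bigoplus V_j$, the difference $\Ric-\Ric(g_r)$ is diagonal, with eigenvalues
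\[\beta_j\Big(m+\big(\tfrac12(m-3)-\textstyle\sum_i k_i\beta_i\big)r^2\Big)(1+r^2)^{-2}.\]
Now $m-1=1+4\sum j(j-1)k_j$ and $s\ge2$. Hence, for small $\eta$, the radial curvature is positive and these eigenvalues are at least $c/(1+r^2)$ with $c>0$ independent of $\varepsilon$. For small $\varepsilon$ we obtain $\Ric>0$.

This manifold has dimension $w(\Gamma)+2$, and its only asymptotic cone is a ray. Its product with $\R^{d-1}$ has the required properties, by Proposition \ref{pole:prop}.
\end{proof}

\subsection{Averaging over the scales}
We return to the setting of Section \ref{cones:sec}. As in Furstenberg's approach to fractal measures \cite{F}, we regard rescaling as a dynamical system. Let $\theta:\mathcal K\to\mathcal K$ be the continuous map which divides distances by $\e$ and renormalizes the measure. It preserves $\Omega$, and $\theta\omega_r=\omega_{\e r}$. By (\ref{doubling:eq}), the functions
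\[b_j(\omega)=\log\int_{L_j}\e^{-|g|/\e}\,d\nu_j\]
are continuous on $\mathcal K$. Note that $b_{s+1}=0$. For $\omega\in\Omega$ define
\[B_j(\omega)=\int_1^{\e^2}\!\!\int\tr\Hess_{X_j}f_t\,d\mu_t\,dt,\qquad D_j=B_j-d_j+b_1-b_j.\]

\begin{prop}\label{mean:prop}
For $1\le j\le s+1$ the function $D_j$ is bounded and Borel, and $\int D_j\,d\mathbb P=0$ for every $\theta$-invariant Borel probability measure $\mathbb P$ on $\Omega$.
\end{prop}
\begin{proof}
Let $p^j$ be the heat kernel of $X_j$ and $q_\delta(x)=\log p^j_{2\delta}(x,x)$. This function is Lipschitz and $N$-invariant, so it descends to $X_1$. Put
\[W_\delta(\omega)=\int(q_\delta+f_1)\,d\mu_1.\]
By (\ref{unit:eq}), (\ref{gauss:eq}) and volume doubling, $|W_\delta|\le C(n,\delta)$.

The function $W_\delta$ is Borel. To see this, use Proposition \ref{lift:prop}(ii) to write
\[\int q_\delta\,d\mu_1=\int_Y\log\Big(\int_K\int_{L_j}p_{2\delta}(x,klx)\,d\nu_j(l)\,dk\Big)\,p_1(y,x)\,d\m(x).\]
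Replace $dk$ by the probability measure on $G$ proportional to $\e^{-|g|/\varepsilon}d\nu_1$. By the stability of heat kernels and (\ref{gauss:eq}), the resulting expression is continuous in $\omega$. As $\varepsilon\to0$, these measures are $K$-invariant and concentrate on $K$, so they converge to $dk$. Thus the left-hand side is a pointwise limit of continuous functions. The term $\int f_1d\mu_1$ is continuous, because $(X_1,\m_1)$ depends continuously on $\omega$. We conclude that
\begin{equation}\label{cob:eq}
\int(W_\delta\circ\theta-W_\delta)\,d\mathbb P=0.
\end{equation}

In passing from $\omega$ to $\theta\omega$, the measure $\m$ is multiplied by a constant $c$ and $\nu_j$ by $\e^{-b_j}$. Hence $\m_j$ is multiplied by $c\e^{b_j}$, and the new heat kernel at time $t$ is $c^{-1}\e^{-b_j}p^j_{\e^2t}$. Therefore
\[W_\delta(\theta\omega)=b_1-b_j+\int(q_{\e^2\delta}+f_{\e^2})\,d\mu_{\e^2}.\]
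Using (\ref{fisher:eq}) and (\ref{transport:eq}), we obtain
\begin{align*}
W_\delta(\theta\omega)-W_\delta(\omega)={}&b_1-b_j+\int(q_{\e^2\delta}-q_\delta)\,d\mu_{\e^2}\\
&+\int_1^{\e^2}\!\!\int\big(\la\nabla q_\delta,\nabla f_t\ra+\Delta f_t\big)\,d\mu_t\,dt.
\end{align*}
The function $q_{\e^2\delta}-q_\delta$ is bounded by $C(n)$. As $\delta\to0$ it tends to $-d_j$ at every regular point of $X_j$, by the convergence of heat kernels under blow-up. By Proposition \ref{trace:prop}, applied on $X_j$, the last term is bounded by $C(n)$ for $\delta\le1$ and tends to $B_j$. So $W_\delta\circ\theta-W_\delta$ converges to $D_j$ pointwise, with a bound independent of $\delta$ and $\omega$. The claim follows from (\ref{cob:eq}) by dominated convergence.
\end{proof}

We measure the growth of the orbit $\Gamma_jo\subset\widetilde M$ by $v_j(r)=\sum_{g\in\Gamma_j}\e^{-|g|/r}$. By (\ref{doubling:eq}), this is comparable to $\#\{g\in\Gamma_j\mid|g|\le r\}$, and it grows at most polynomially.

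\begin{prop}\label{growth:prop}
Let $m_i\to\infty$ be integers such that the limits $a_j=\lim m_i^{-1}\log v_j(\e^{m_i})$ exist, and put $\alpha_j=a_j-a_{j+1}$, where $a_{s+1}=0$. Then
\[n\ \ge\ d_\infty(M)+\sum_{j=1}^s\frac{(2\alpha_j-k_j)^2}{k_j}.\]
\end{prop}
\begin{proof}
The uniform probability measures on the points $\omega_1,\omega_\e,\dots,\omega_{\e^{m_i-1}}$ subconverge to a $\theta$-invariant probability measure $\mathbb P$ supported in $\Omega$. Since $b_j$ is continuous and $b_j(\omega_r)=\log v_j(\e r)-\log v_j(r)$, we have $\int b_j\,d\mathbb P=a_j$.

Fix $\omega\in\Omega$. Put $c_j=(2\alpha_j-k_j)/k_j$ and
\[S=\Pi_1-\sum_{j=1}^sc_j(\Pi_{j+1}-\Pi_j).\]
By Proposition \ref{dim:prop} and Corollary \ref{proj:cor}, we have $|S|^2=d_1+\sum c_j^2k_j$ and
\[\int_1^{\e^2}\!\!\int\la Q_t,\Pi_j\ra\,d\mu_t\,\frac{dt}{2t}=2B_j-d_j=d_j-2b_1+2b_j+2D_j.\]
Inserting $|Q_t|^2\ge2\la Q_t,S\ra-|S|^2$ into Proposition \ref{entropy:prop}, we find
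\begin{align*}
n-4\big(\e^2I(\e^2)-I(1)\big)\ \ge\ {}&d_1+\sum_{j=1}^s\Big(2c_j\big(2b_j-2b_{j+1}-k_j\big)-c_j^2k_j\Big)\\
&+4D_1-4\sum_{j=1}^sc_j(D_{j+1}-D_j).
\end{align*}
The quantity $I(1)$ is a bounded function of $\omega$. It is Borel, since by (\ref{fisher:eq}) it is a limit of difference quotients of continuous functions. Its value at $\theta\omega$ is $\e^2I(\e^2)$, so the left-hand side has mean $n$. On the right we use $d_1\ge d_\infty(M)$ and Proposition \ref{mean:prop}. Integration against $\mathbb P$ gives
\[n\ge d_\infty(M)+\sum_j\big(2c_j(2\alpha_j-k_j)-c_j^2k_j\big),\]
which is the assertion.
\end{proof}

\begin{rem}
The proposition has content for abelian groups as well. For $\pi_1(M)=\Z$ it shows that the number of classes represented by loops of length at most $r$ is $O(r^{a})$ for every $a>\frac12\big(1+\sqrt{n-d_\infty(M)}\big)$.
\end{rem}

It remains to insert the growth rates which the nilpotent structure forces. We now drop the standing assumption that $\pi_1(M)$ is nilpotent.

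\begin{thm}\label{main:thm}
Let $M$ be an open $n$-manifold with $\Ric\ge0$ and $E(M)\ne\frac12$. If $\pi_1(M)$ contains a non-trivial torsion-free nilpotent subgroup of rank $k$, step $s$ and lower central ranks $k_1,\dots,k_s$, then
\[n\ \ge\ d_\infty(M)+\sum_{j=1}^s(2j-1)^2k_j\ \ge\ \tfrac43(s^3-s)+k+1\ \ge\ 4s(s-1)+k+1.\]
In particular, $\pi_1(M)$ is virtually abelian if $n<12$.
\end{thm}
\begin{proof}
Let $\Lambda$ be the given subgroup, and choose a normal torsion-free nilpotent subgroup $\Gamma\subset\pi_1(M)$ of finite index. Then $\Lambda$ is finitely generated, and $w(\Lambda)=w(\Lambda\cap\Gamma)\le w(\Gamma)$ by Proposition \ref{weight:prop}. The finite cover $\widehat M=\widetilde M/\Gamma$ has escape rate different from $\frac12$. Every asymptotic cone of $\widehat M$ has a quotient by a finite group which is an asymptotic cone of $M$. Such a quotient induces submetries between tangent cones, so $d_\infty(\widehat M)\ge d_\infty(M)$. For the first inequality we may therefore assume $\Lambda=\Gamma=\pi_1(M)$.

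Choose $m_i$ as in Proposition \ref{growth:prop}. The displacement $|g|$ is at most a constant times the word length of $g$. Hence (\ref{bass:eq}) gives
\[\sigma_j:=\sum_{i\ge j}(\alpha_i-ik_i)=a_j-\sum_{i\ge j}ik_i\ \ge\ 0\qquad(1\le j\le s).\]
By convexity,
\[\frac{(2\alpha_j-k_j)^2}{k_j}\ \ge\ (2j-1)^2k_j+4(2j-1)(\alpha_j-jk_j),\]
and summation by parts shows that $\sum_j(2j-1)(\alpha_j-jk_j)=\sigma_1+2\sum_{j\ge2}\sigma_j\ge0$. Proposition \ref{growth:prop} now yields $n\ge d_\infty(M)+w(\Gamma)$.

The other two inequalities follow from Proposition \ref{weight:prop} and $d_\infty(M)\ge1$. Finally, if $\pi_1(M)$ is not virtually abelian, then its torsion-free nilpotent subgroups of finite index are not abelian. They have weight at least $11$, so $n\ge12$.
\end{proof}

\end{document}
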